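\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Distortion of length and the $A_\infty(\R)$ density of a flow:\\
a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 34A12;
Secondary 42B35, 26A46.\endgraf
{\it Key words and phrases}: flow; Muckenhoupt weight; bounded mean
oscillation; distortion of measure.}}

\begin{center}
\begin{minipage}{12cm}\small
\noindent{\bf Abstract}. Jiang, Li and Xiao proved that a vector field on the
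line with spatial derivative in $L^1(0,T;\BMO(\R))$ has a unique flow, that the
density of this flow is an $A_\infty(\R)$ weight, and that its logarithm obeys
a sharp BMO bound. We derive their theorem from one linear differential
inequality for the relative length of a transported set. The vector field is
never regularized, and no theory of weights is used. The proof also gives
explicit constants and a bound for the $A_\infty(\R)$ characteristic.
\end{minipage}
\end{center}

\section{\large Statement of main results}\label{s1}

Let $T>0$ and $b\in L^1(0,T;L^1_\loc(\R))$. A flow of $b$ is a map
$\phi:[0,T]\times\R\to\R$ such that
\begin{equation}\label{flow}
\phi(t,x)=x+\int_0^t b(s,\phi(s,x))\,ds\qquad\forall\ (t,x)\in[0,T]\times\R.
\end{equation}
Thus each trajectory starts at $x$, is absolutely continuous, and solves
$\partial_t\phi=b(t,\phi)$ for almost every $t$. This note answers the
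following question, which is left open in \cite[Section 1]{JLX}.

\begin{center}
\fbox{Can the $A_\infty$ property of $\partial_x\phi$ be obtained directly
from $\partial_xb\in\BMO$?}
\end{center}

The background is Reimann's work \cite{R}. In dimension $n\ge2$, the fields
satisfying his $(Q)$-condition have quasiconformal flows, whose Jacobians are
$A_\infty$ weights. On the line, $(Q)$ reduces to Zygmund's condition and gives
only quasisymmetric maps, which may be singular \cite{BA}. Absolute continuity
is known when $\partial_xb$ is subexponentially integrable; see Clop, Jiang,
Mateu and Orobitg \cite{CJMO} and Ambrosio, Nicolussi Golo and Serra Cassano
\cite{ANS}. The $A_\infty$ property for $\partial_xb\in\BMO$ is due to Jiang,
Li and Xiao \cite{JLX}.

To state their result, write $|E|$ for Lebesgue measure and
$f_E=|E|^{-1}\int_Ef\,dx$. With suprema taken over all intervals $I$, put
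\begin{gather*}
\|f\|_{\BMO}=\sup_I\frac1{|I|}\int_I|f-f_I|\,dx,\qquad
\|f\|_*=\|f\|_{\BMO}+\int_{-1}^1|f|\,dx,\\
[w]_{A_\infty}=\sup_I\,w_I\exp\big(-(\log w)_I\big).
\end{gather*}
A locally integrable $w$, positive almost everywhere, belongs to
$A_\infty(\R)$ if $[w]_{A_\infty}<\infty$. The hypothesis of \cite{JLX} is
\begin{equation}\label{hyp}
b\in L^1(0,T;L^1_\loc(\R))\quad\text{and}\quad
\int_0^T\|\partial_xb(t,\cdot)\|_*\,dt<\infty,
\end{equation}
where $b(t,\cdot)$ is identified with its continuous representative. Set
\[
B(t)=\int_0^t\|\partial_xb(s,\cdot)\|_{\BMO}\,ds,\qquad
K(t)=\exp\Big(\frac e2\,B(t)\Big).
\]

\begin{thm}\label{main}
Under \eqref{hyp}, the field $b$ has exactly one flow $\phi$. For every
$t\in[0,T]$, the map $\phi(t,\cdot)$ is an increasing, locally absolutely
continuous homeomorphism of $\R$, its derivative belongs to $A_\infty(\R)$, and
\begin{align}
\big\|\log\partial_x\phi(t,\cdot)\big\|_{\BMO}
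&\le4\big(K(t)-1\big)\le 2e\,B(t)\exp\Big(\frac e2\,B(t)\Big),\label{bmo}\\
\log\big[\partial_x\phi(t,\cdot)\big]_{A_\infty}
&\le2\big(K(t)-1\big).\label{ainf}
\end{align}
\end{thm}

We make two comments. First, Theorem \ref{main} contains
\cite[Theorem 1.1]{JLX}, with the constants there equal to $C_1=2e$ and
$c=e/2$. Second, \eqref{ainf} is a quantitative bound of the kind asked for in
\cite[Section 1]{JLX}, and its doubly exponential form cannot be avoided.
Indeed, for the example $b(x)=x\log|x|$ of that paper, $B(t)$ is a constant
multiple of $t$ and $\partial_x\phi(t,x)=e^t|x|^{e^t-1}$. The interval $[0,1]$
then gives
\[
\log[\partial_x\phi(t,\cdot)]_{A_\infty}\ge e^t-1-t.
\]

The only earlier proof known to us is the one in \cite{JLX}. It treats
Lipschitz fields by a bootstrap on short time intervals, based on a sharp
reverse H\"older inequality and a composition estimate in BMO. It then passes
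to the limit twice, by truncation and by mollification, using the flow theory
of \cite{CJMO}. Finally it deduces the $A_\infty$ property from a transport
estimate and Jones's theorem \cite{J}.

Our proof follows sets instead of derivatives. For a subset $E$ of an interval
$I$ with $|E|>0$, let
\[
\ell(E,I)=1+\log\frac{|I|}{|E|}\ \ge1.
\]
When $E$ is a finite union of intervals and both sets move with the flow, the
time derivative of $\ell(E,I)$ is the difference between the averages of
$\partial_xb$ over $I$ and over $E$. This difference is at most
$\frac e2\|\partial_xb\|_{\BMO}\,\ell(E,I)$ in size. Hence the flow changes
$\ell$ by a factor of at most $K(t)$, and all the assertions about
$\partial_x\phi$ follow from this fact. Only finitely many trajectories enter
the computation, which is why no smoothing is needed.

The idea of differentiating the measure of a moving set, and bounding the
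derivative by a multiple of $|E|\log(1/|E|)$, goes back to Gehring and Reich
\cite{GR}, who used it for the area distortion of planar quasiconformal maps.
The bound on averages that we need is a known form of the John--Nirenberg
inequality \cite{JN}. We include a proof of it, so that the only result quoted,
beyond basic Lebesgue theory, is Carath\'eodory's existence theorem.

The same distortion estimate controls composition with the flow.

\begin{thm}\label{comp}
Assume \eqref{hyp}, let $t\in[0,T]$, and let $\psi$ be $\phi(t,\cdot)$ or its
inverse. Then
\[
\|f\circ\psi\|_{\BMO}\le2e\,K(t)\,\|f\|_{\BMO}\qquad\forall\ f\in\BMO(\R).
\]
\end{thm}

This is the size estimate in the application to the transport equation
\cite[Theorem 1.2]{JLX}. Existence and uniqueness of distributional solutions
are obtained there from earlier papers, and we do not revisit them.
Theorem \ref{comp} plays no part in the proof of Theorem \ref{main}.

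Section \ref{s2} contains the facts about BMO that we use. Section \ref{s3}
constructs the flow and proves the distortion estimate, from which
Section \ref{s4} deduces the two theorems.

\medskip
\noindent{\bf Notation}. {\it Intervals in the space variable are compact and
have positive length. A set is called elementary if it is a nonempty finite
union of intervals, which may be taken pairwise disjoint. We write
$h_+=\max\{h,0\}$, and $C$ denotes an absolute constant.}

\section{\large Averages and bounded mean oscillation}\label{s2}

We use twice the standard fact that a measurable set $E\subset I$ of positive
measure can be approximated by elementary sets $E_n\subset I$, in the sense
that $|E_n\triangle E|\to0$. In that case $\int_{E_n}g\to\int_Eg$ for every
$g\in L^1(I)$.

\begin{lem}\label{avg}
Let $f\in\BMO(\R)$, let $I$ be an interval, and let $E\subset I$ be measurable
with $|E|>0$. Then
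\[
|f_E-f_I|\le\frac e2\,\|f\|_{\BMO}\,\ell(E,I).
\]
\end{lem}

With a different constant, this follows at once from the John--Nirenberg
inequality, by applying Jensen's inequality on $E$ to
$\exp(\alpha|f-f_I|/\|f\|_{\BMO})$ for a small $\alpha>0$. The proof below is a
version, for finite unions of intervals, of the rising sun argument of Klemes
\cite{Kl} and Korenovskii \cite{Ko}. The constant is the reciprocal of
Korenovskii's sharp exponent $2/e$.

\begin{proof}
By approximation we may assume that $E$ is elementary. We claim that for
$1\le q\le|I|/|E|$ there is an elementary set $F\subset I$ with
\begin{equation}\label{enlarge}
|F|=q|E|\quad\text{and}\quad|f_E-f_F|\le\frac q2\,\|f\|_{\BMO}.
\end{equation}
Split $E$ into disjoint elementary sets $E_1,\dots,E_m$ for which there are
intervals $J_k$ with
\[
E_k\subset J_k\subset I,\qquad|J_k|=q|E_k|.
\]
The components of $E$ give one such splitting; choose one with $m$ minimal. If
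$J_i$ met $J_k$ for some $i\ne k$, their union would be an interval of length
at most $q|E_i\cup E_k|\le|I|$. We could enlarge it within $I$ to length exactly
$q|E_i\cup E_k|$ and merge $E_i$ with $E_k$, contrary to minimality. So the
$J_k$ are disjoint, and their union $F$ has measure $q|E|$. Since $f-f_{J_k}$
has mean zero on $J_k$, its positive and negative parts have equal integrals
there, and so
\[
\Big|\int_{E_k}f-\frac1q\int_{J_k}f\Big|
=\Big|\int_{E_k}(f-f_{J_k})\Big|\le\frac12|J_k|\,\|f\|_{\BMO}.
\]
Summing over $k$ and dividing by $|E|$ proves \eqref{enlarge}.

Now let $N$ be the integer part of $\ell(E,I)$, and let
$q=(|I|/|E|)^{1/N}$, so that $1\le q\le e$. Applying \eqref{enlarge} $N$ times
leads from $E$ to $I$. Hence $|f_E-f_I|\le N\frac e2\|f\|_{\BMO}$.
\end{proof}

The next lemma goes in the opposite direction.

\begin{lem}\label{level}
Let $h:I\to[-\infty,\infty]$ be measurable and let $M\ge0$. Suppose that
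\[
\lambda\le M\,\ell(E,I)
\]
whenever $\lambda>0$ and the set $E=\{x\in I:h(x)>\lambda\}$ has positive
measure. Then $(h_+)_I\le2M$. If also $h\in L^1(I)$ and $h_I\ge0$, then
\[
\frac1{|I|}\int_I|h-h_I|\,dx\le4M.
\]
\end{lem}

\begin{proof}
If $M=0$, then $h\le0$ almost everywhere. If $M>0$, the hypothesis says that
$|\{h>\lambda\}|\le e^{1-\lambda/M}|I|$, and so
\[
(h_+)_I\le\int_0^\infty\min\{1,e^{1-\lambda/M}\}\,d\lambda=2M.
\]
When $h_I\ge0$, we have $\int_I|h-h_I|=2\int_I(h-h_I)_+\le2\int_Ih_+$.
\end{proof}

Lemma \ref{avg} also gives the usual log-Lipschitz and growth bounds.

\begin{prop}\label{cont}
Let $v$ be locally absolutely continuous with $v'\in\BMO(\R)$. For $R\ge1$ and
distinct $x,y\in[-R,R]$,
\begin{equation}\label{loglip}
|v(x)-v(y)|\le2\|v'\|_*\,|x-y|\log\frac{16R^2}{|x-y|}.
\end{equation}
For all $x\in\R$,
\begin{equation}\label{growth}
|v(x)|\le C\big(\|v\|_{L^1(0,1)}+\|v'\|_*\big)(2+|x|)\log(2+|x|).
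\end{equation}
\end{prop}

\begin{proof}
Let $f=v'$, let $J$ be the interval with endpoints $x$ and $y$, and put
$I=[-R,R]$ and $U=[-1,1]$. By Lemma \ref{avg},
\[
|f_J|\le|f_J-f_I|+|f_I-f_U|+|f_U|
\le\frac e2\|f\|_{\BMO}\log\frac{2e^2R^2}{|x-y|}+|f_U|,
\]
which gives \eqref{loglip}. For $|x|\le1$ we have
$|v(x)|\le\|v\|_{L^1(0,1)}+\|v'\|_*$. This, together with \eqref{loglip} for
$y=0$ and $R=|x|\ge1$, gives \eqref{growth}.
\end{proof}

\section{\large The key distortion estimate for the flow}\label{s3}

From now on we assume \eqref{hyp} and write $\phi_t=\phi(t,\cdot)$. After $b$ is
set equal to zero on a null set of times, every $b(t,\cdot)$ is locally
absolutely continuous, with derivative
\[
a^t=\partial_xb(t,\cdot)\in\BMO(\R).
\]
Also $b(\cdot,x)$ is measurable for every $x$, being a limit of spatial
averages of $b$.

Carath\'eodory's theorem \cite[Chapter 2, \S1]{CL} states the following.
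Suppose that $b$ is measurable in $t$ and continuous in $x$, and that
$\sup_{|x|\le R}|b(\cdot,x)|\in L^1(0,T)$ for every $R$. Then an absolutely
continuous solution of $\gamma'=b(t,\gamma)$ passes through each point of
$[0,T]\times\R$, and it can be continued in both time directions as long as it
stays bounded. We combine this with Osgood's classical argument.

\begin{prop}\label{exist}
The field $b$ has a unique flow, and each $\phi_t$ is an increasing
homeomorphism of $\R$.
\end{prop}

\begin{proof}
The function $m(t)=\|b(t,\cdot)\|_{L^1(0,1)}+\|a^t\|_*$ is integrable, so
Carath\'eodory's theorem applies by \eqref{growth}. Along any solution,
\eqref{growth} gives
\[
\Big|\frac d{dt}\log\log(2+|\gamma|)\Big|\le Cm(t).
\]
Hence solutions stay bounded and extend to $[0,T]$.

Let $\gamma_1,\gamma_2$ be two solutions, with values in $[-R,R]$ for some
$R\ge1$. On any time interval where they differ, \eqref{loglip} gives
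\[
\Big|\frac d{dt}\log\log\frac{16R^2}{|\gamma_1-\gamma_2|}\Big|\le2m(t),
\]
so $|\gamma_1-\gamma_2|$ is bounded away from zero on that interval. Therefore
two solutions either coincide or never meet. It follows that the flow is unique
and that $\phi_t$ is strictly increasing. Solving backwards from time $t$ shows
that $\phi_t$ is onto, and an increasing bijection of $\R$ is a homeomorphism.
\end{proof}

\begin{thm}\label{key}
Let $t\in[0,T]$, let $K=K(t)$, and let $\psi$ be $\phi_t$ or $\phi_t^{-1}$. Then
$\psi$ is locally absolutely continuous. For every interval $I$ and every
measurable $E\subset I$ with $|E|>0$, we have $|\psi(E)|>0$ and
\begin{equation}\label{dist}
K^{-1}\ell(E,I)\le\ell\big(\psi(E),\psi(I)\big)\le K\,\ell(E,I).
\end{equation}
\end{thm}

\begin{proof}
\noindent{\bf Step 1 - elementary sets}. Let $E\subset I$ be the disjoint union
of the intervals $[x_k,y_k]$, $1\le k\le n$, and put $E_s=\phi_s(E)$ and
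$I_s=\phi_s(I)$. The function
\[
s\mapsto|E_s|=\sum_k\big(\phi_s(y_k)-\phi_s(x_k)\big)
\]
is positive and absolutely continuous on $[0,T]$. By \eqref{flow}, for almost
every $s$,
\[
\frac d{ds}|E_s|=\sum_k\big(b(s,\phi_s(y_k))-b(s,\phi_s(x_k))\big)
=\int_{E_s}a^s\,dx.
\]
Thus $\frac d{ds}\log|E_s|=(a^s)_{E_s}$, and the same holds with $I$ in place
of $E$. By Lemma \ref{avg}, the absolutely continuous function
$L(s)=\ell(E_s,I_s)\ge1$ satisfies
\[
|L'(s)|=\big|(a^s)_{I_s}-(a^s)_{E_s}\big|\le\frac e2\,\|a^s\|_{\BMO}\,L(s).
\]
Dividing by $L$ and integrating gives $|\log L(t)-\log L(0)|\le\log K$. This is
\eqref{dist} for $\psi=\phi_t$ and elementary $E$. Applying it to
$\phi_t^{-1}(E)\subset\phi_t^{-1}(I)$ gives the same for $\psi=\phi_t^{-1}$.

\medskip
\noindent{\bf Step 2 - measurable sets}. For elementary $E\subset I$,
Step 1 can be rewritten as
\begin{equation}\label{power}
\Big(\frac{|E|}{e|I|}\Big)^{K}\le\frac{|\psi(E)|}{e|\psi(I)|}
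\le\Big(\frac{|E|}{e|I|}\Big)^{1/K}.
\end{equation}
By the upper bound, finitely many subintervals of $I$ of small total length
have images of small total length. In other words, $\psi$ is absolutely
continuous on $I$. Consequently $|\psi(E)|=\int_E\psi'\,dx$ for every
measurable $E\subset I$, and \eqref{power} extends to such sets by
approximation. This gives both $|\psi(E)|>0$ and \eqref{dist}.
\end{proof}

\section{\large Proof of main results}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Proposition \ref{exist} and Theorem \ref{key}, it remains to
estimate the locally integrable function $w=\partial_x\phi(t,\cdot)\ge0$. Fix an
interval $I$ and write $K=K(t)$. For measurable $E\subset I$ with $|E|>0$ we
have $w_E=|\phi_t(E)|/|E|>0$, so \eqref{dist} gives
\begin{equation}\label{ratio}
\log\frac{w_I}{w_E}=\ell\big(\phi_t(E),\phi_t(I)\big)-\ell(E,I)
\le(K-1)\,\ell(E,I).
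\end{equation}
In particular $w>0$ almost everywhere. Put
\[
h=\log\frac{w_I}{w}.
\]
If $E=\{x\in I:h(x)>\lambda\}$ has positive measure, then
$w_E\le e^{-\lambda}w_I$, and \eqref{ratio} yields
$\lambda\le(K-1)\ell(E,I)$. So Lemma \ref{level} applies with $M=K-1$, and
$(h_+)_I\le2(K-1)$. Since $(-h)_+\le w/w_I$, the function $h$ is integrable on
$I$. Jensen's inequality now gives
\[
0\le\log w_I-(\log w)_I=h_I\le2(K-1),
\]
which proves that $w\in A_\infty(\R)$ and that \eqref{ainf} holds. As
$h_I\ge0$, the second part of Lemma \ref{level} gives
\[
\frac1{|I|}\int_I\big|\log w-(\log w)_I\big|\,dx
=\frac1{|I|}\int_I|h-h_I|\,dx\le4(K-1).
\]
Together with $K-1\le K\log K$, this proves \eqref{bmo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
We use a level set argument of the kind found in \cite{J} and
\cite[Lemma 2.2]{JLX}. By Theorem \ref{key}, $\psi^{-1}$ preserves null sets,
so $f\circ\psi$ is measurable and well defined almost everywhere. Fix an
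interval $I$, and let
\[
h=\pm\big(f\circ\psi-f_{\psi(I)}\big)
\]
with either sign. If $\lambda>0$ and $E=\{x\in I:h(x)>\lambda\}$ has positive
measure, then Lemma \ref{avg} and \eqref{dist} give
\[
\lambda\le\big|f_{\psi(E)}-f_{\psi(I)}\big|
\le\frac e2\,K(t)\,\|f\|_{\BMO}\,\ell(E,I).
\]
Thus Lemma \ref{level} applies for both signs, with
$M=\frac e2K(t)\|f\|_{\BMO}$. In particular $h\in L^1(I)$. Choosing the sign so
that $h_I\ge0$, we conclude that the mean oscillation of $f\circ\psi$ on $I$ is
at most $4M=2eK(t)\|f\|_{\BMO}$.
\end{proof}

\end{document}
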